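# Beating Brute Force for Weighted Hypercycle and Database Problems

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a deterministic $\tilde O(n^{\min(k,2u-1)-\varepsilon})$-time algorithm for minimum-weight $k$-hypercycle in $u$-uniform hypergraphs, for all $k>u\ge2$ and polynomially bounded integer weights. Fu, Lincoln and Reyes obtained the exponent $\min(k,2u-1)$ and showed it to be conditionally optimal. The recent refutations of the APSP and hyperclique hypotheses left their exponent standing for every $k<3u/2$. We also beat brute force for minimum-weight and zero-weight $k$-hyperclique in $h$-uniform hypergraphs for all $k>h$, where $k>2h$ was previously needed. Similar savings hold for min-sum queries of bounded treewidth. These results come from a new data structure for thin products of any number of arrays. Finally, we give faster algorithms for longer unweighted hypercycles and a nearly matching conditional lower bound for long ones.

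## 1 Introduction

Finding a small pattern in a hypergraph is a common core of constraint satisfaction and query evaluation. Fu, Lincoln and Reyes [FLR25] studied one such pattern, the hypercycle. They gave algorithms for every length and uniformity, with lower bounds based on the minimum-weight clique and hyperclique hypotheses.

Both hypotheses are now known to be false [AV26, ALPPW26, CIMY26, Fis26]. This removes the lower bounds, but does not always supply a faster algorithm. The new algorithms for weighted problems work on graphs, and the new algorithms for hypergraphs count unweighted patterns. A short weighted hypercycle has both difficulties at once. In this paper we handle them together.

### 1.1 Hypercycle Algorithms and Lower Bounds

A *$k$-hypercycle* in a $u$-uniform hypergraph is a cyclic sequence of $k$ distinct nodes in which any $u$ consecutive nodes form a hyperedge. Its weight is the sum of the weights of these $k$ hyperedges. Throughout, weights are integers of absolute value $n^{O(1)}$, and all our algorithms are deterministic.

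#### 1.1.1 Weighted Hypercycle

The algorithms of [FLR25] take $O(n^{\min(k,2u-1)})$ time. Our main result improves this exponent for every length.

**Theorem 1.1.** *For all constants $k>u\ge2$ there is an $\varepsilon>0$ such that a minimum-weight $k$-hypercycle in an $n$-node $u$-uniform hypergraph can be found in $\tilde O(n^{\min(k,2u-1)-\varepsilon})$ time. Moreover, for every $\delta>0$ there is an $\varepsilon'>0$, depending only on $\delta$, such that $\tilde O(n^{(1-\varepsilon')k})$ time suffices whenever $k\ge(1+\delta)u$.*

For $k\ge 3u/2$, the first bound can also be obtained by combining the reductions to matrix products in [FLR25] with the min-plus algorithm of [AV26]. For $u<k<3u/2$, every three nodes of the cycle share a hyperedge, and those reductions fail. To our knowledge no polynomial improvement over $n^k$ was known for any such pair $(k,u)$. The smallest case is the weighted tetrahedron, with $k=4$ and $u=3$.

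The proof also applies to hypercliques.

**Theorem 1.2.** *For every $h\ge2$ there is an $\varepsilon_h>0$ such that, for all constant $k>h$, minimum-weight and zero-weight $k$-hyperclique in $h$-uniform hypergraphs can be solved in $\tilde O(n^{k-\varepsilon_h\lfloor k/(h+1)\rfloor})$ time.*

For $h\ge3$, a polynomial saving was known only when $k>2h$ [Fis26, ABDN18]. Our savings are very small: the proof bounds $1/\varepsilon_h$ by a tower of exponentials of height $O(h)$.

#### 1.1.2 Unweighted Hypercycle

With $\omega\le9/4$ [Ope26], the algorithms of [FLR25] have exponent $\min(k,2u-1)-3/4$ for $k\ge3u/2$. We obtain the following bounds.

**Theorem 1.3.** *A $k$-hypercycle in a $u$-uniform hypergraph can be detected in time*

1. *$n^{k-\frac34(\lfloor2k/3\rfloor-u+1)+o(1)}$ if $3u/2\le k\le3u-3$;*
2. *$n^{2u-2+\frac1{4(u-1)}+o(1)}$ if $k\ge2u-1$.*

Section 8.1 of [FLR25] asks whether $n^{k-1-o(1)}$ time is necessary for $3u/2\le k<2u-1$. In general it is not: for $u=7$ and $k=12$, part 1 gives exponent $10.5$.

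Part 2 is nearly optimal under the following hypothesis, of which we know no refutation.

**Definition 1 (Directed Cycle Hypothesis [AHRVW19]).** For every $\varepsilon>0$ there is an $\ell$ such that no $O(m^{2-\varepsilon})$-time algorithm detects $\ell$-cycles in directed graphs with $m$ edges.

**Theorem 1.4.** *Assume the Directed Cycle Hypothesis, and fix $u\ge3$ and $\varepsilon>0$. For every sufficiently large $k$ not divisible by $u$, no $O(n^{2u-2-\varepsilon})$-time algorithm detects $k$-hypercycles in $u$-uniform hypergraphs.*

### 1.2 Entries of a Thin Product are Almost Free

For $x\in[N]^h$, let $x_{-j}$ be $x$ with its $j$-th coordinate deleted. The *$h$-wise product* of arrays $A_1,\dots,A_h$ indexed by $[N]^{h-1}\times[D]$ is

$$P(x)=\sum_{y\in[D]}\ \prod_{j=1}^hA_j(x_{-j},y).$$

For $h=2$ this is a matrix product. Our main tool is the following data structure.

**Theorem 1.5.** *For all $h\ge1$ and $\eta\in(0,1]$ there is a $c\ge2$ with the following property. If $D\ge2$, $N\ge D^c$, and the entries are integers of absolute value $N^{O(1)}$, then the arrays can be preprocessed in $\tilde O(N^h/D)$ time so that any entry $P(x)$ can be computed in $\tilde O(D^\eta)$ time.*

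It matters that $\eta$ can be arbitrarily small. Hashing away the weights increases the inner dimension by a polynomial, which would erase a saving of only $D^{\varepsilon}$ per entry.

### 1.3 Database Results

A *min-sum query* has a constant number of variables and weighted relations. It asks for a satisfying assignment of least total weight. Its *primal graph* joins two variables when they occur in a common relation. If this graph has treewidth $t$ and the domain has size $n$, variable elimination takes $O(n^{t+1})$ time.

**Theorem 1.6.** *Let $t\ge2$. Every fixed min-sum query of treewidth at most $t$, whose relations have arity at most $t$, can be answered in $\tilde O(n^{t+1-\varepsilon_t})$ time.*

The arity condition is necessary, since a relation of arity $t+1$ can have $n^{t+1}$ rows.

### 1.4 Context and Prior Works

Alman and Vassilevska Williams [AV26] proved the case $h=2$ of Theorem 1.5, with a different trade-off and explicit constants; see also [KL26]. They used it to refute the APSP and Exact Triangle hypotheses. We take two ideas from their work. One is to superpose many instances and precompute the terms they share, which builds on Schönhage's identity [Sch81] and is related to Pan's aggregation technique [Pan78]. The other is to hash weights modulo a prime chosen by counting collisions.

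The hyperclique hypothesis of [LVW18] was refuted for all uniformities by Fischer [Fis26] and by Alman, Li, Pant, Pratt and Williams [ALPPW26]. Chan, Itakura, Ma and Yu [CIMY26] refuted it for uniformity three. These algorithms save a small power of $n$ in counting problems, with better constants than ours. Like them, we evaluate different terms of a signed expansion in different orders, and like [Fis26] we use induction on the number of arrays. Our recursion rests on a different identity and continues until almost all of the inner dimension is gone.

Abboud, Bringmann, Dell and Nederlof [ABDN18] remove weights at the cost of doubling the uniformity. This is the source of the condition $k>2h$. It gives nothing for short hypercycles, where two hyperedges can cover the whole cycle.

The connection between treewidth and $h$-wise products is due to Bringmann and Slusallek [BS21]. Theorem 1.3 applies standard tools, namely the grouping of Nešetřil and Poljak [NP85] and rectangular matrix multiplication, to the algorithms of [FLR25]. A general framework for such query plans appears in [AHS24]. Theorem 1.4 uses Beneš routing [Ben65], in the spirit of [BGT14].

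### 1.5 Paper Structure

Section 2 fixes notation. Section 3 builds the data structure, and Section 4 applies it to min-plus products. Sections 5 and 6 treat weighted and unweighted hypercycles. Section 7 covers database queries, and Section 8 lists open problems.

## 2 Preliminaries

We use a word RAM with logarithmic word size. The parameters $k,u,h$ are constants, and $\tilde O$ hides polylogarithmic factors.

**Definition 2.** A *pattern instance* has $k$ variables with domain $[n]$ and a constant number of tables. Each table is indexed by a subset of the variables, called its *scope*. In the weighted version, entries are integers or $\infty$, and the weight of an assignment is the sum of the entries it selects. In the unweighted version, entries are $0$ or $1$, and we count the assignments that select only ones.

Deterministic color-coding [AYZ95] produces, in $\tilde O(n)$ time, $O(\log n)$ colorings of the nodes with $k$ colors such that every $k$-set is rainbow in one of them. We try every ordering of the colors and let variable $i$ range over the $i$-th color class. A hypercycle problem then becomes $O(\log n)$ pattern instances. Their scopes are the $k$ *windows* $\{i,\dots,i+u-1\}$, taken modulo $k$. For hypercliques, the scopes are all $h$-subsets.

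Only Theorem 1.3 uses fast matrix multiplication. It needs the following bound: for fixed $t\ge1$, an $n^t\times n$ matrix and an $n\times n$ matrix can be multiplied in $n^{t+1+1/(4t)+o(1)}$ operations [Uzn26]. The case $t=1$ is $\omega\le9/4$ [Ope26].

## 3 A Data Structure for Thin Products

### 3.1 Overview of Approach

We write all indices in binary, so that an array can lose its dependence on a few index bits at a time.

**Definition 3.** A *system* with $h$ factors has disjoint sets $X$ and $Y$ of Boolean variables, called *outer* and *inner* bits. It also has integer-valued functions $f_1,\dots,f_h$ of these bits. Each $f_j$ is stored as a table over a declared scope $S_j\subseteq X\cup Y$ and depends on no other bits. Finally, there are pairwise disjoint *blind sets* $Z_j\subseteq X\setminus S_j$. The *value* of the system at $x\in\{0,1\}^X$ and its *load* are

$$P(x)=\sum_{y\in\{0,1\}^Y}\prod_{j=1}^hf_j(x,y),\qquad \mathrm{load}=\sum_{j=1}^h|S_j\cap Y|.$$

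In this section $O^*$ hides factors polynomial in $|X|+|Y|$ and in the bit length of the entries.

**Theorem 3.1.** *For all $h\ge1$ and $\eta\in(0,1]$ there is an integer $c\ge2$ such that the following holds for every integer $d\ge1$. A system with $h$ factors, $|Y|\le d$, and all $|Z_j|\ge cd$ can be preprocessed in $O^*(2^{|X|-d})$ time, after which any $P(x)$ can be computed in $O^*(2^{\eta d})$ time.*

The idea is to take two factors that share many inner bits and expand their product into terms of two kinds. In the first kind, the load is smaller, and we recurse. In the second kind, the product of the two factors has a large blind set after a change of variables. We can then afford to store that product as a single factor, and induction on $h$ applies.

### 3.2 Splitting a Pair of Factors

**Lemma 3.2.** *Let $b,\lambda,m$ be positive integers with $m$ even, and let $L=2^\lambda$. Suppose that $S_1\cap S_2$ contains at least $2bm$ inner bits and that $|Z_1|,|Z_2|\ge m(Lb+\lambda)$. Then*

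$$P=\sum_{\sigma\in\{0,1,2\}^m}\pm P_\sigma,$$

*where each $P_\sigma$ is the value of a system with $h$ factors on the same sets $X$ and $Y$. Each of its table entries is a sum of at most $L^m$ old entries, and each blind set loses at most $m(Lb+\lambda)$ bits. Furthermore:*

*(a) If $\sigma$ has fewer than $m/2$ zeros, the load drops by at least $bm/2$.*

*(b) Otherwise, every $P_\sigma(x)$ is a sum of $2^{bm}$ values of one system with $h-1$ factors, $|X|+bm$ outer bits, and $|Y|-bm$ inner bits. The blind sets of this system are $Z_3,\dots,Z_h$ and one set of size $\lambda m/2$. Each of its table entries is an entry, or a product of two entries, of the system for $P_\sigma$.*

*All the index translations take $O^*(1)$ time.*

**Proof.** *New coordinates.* Call a string of $b$ bits a *symbol*. We reserve $m$ disjoint groups of bits. Group $t$ consists of:

- $\lambda$ bits of $Z_1$, read as a number $\ell_t\in[L]$;
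- for each $j\in\{1,2\}$, another $(L-1)b$ bits of $Z_j$, read as $L-1$ symbols;
- $2b$ inner bits of $S_1\cap S_2$, read as two symbols $y_{t,1},y_{t,2}$.

Arrange the symbols of group $t$ in an $L\times2$ matrix $I_t$. Row $\ell_t$ is $(y_{t,1},y_{t,2})$. The other positions of column $j$ hold, in order, the $L-1$ symbols from $Z_j$.

This is a bijection between assignments to group $t$ and pairs $(\ell_t,I_t)$, so we may use these pairs as coordinates. Since $f_j$ ignores $Z_j$, for $j\in\{1,2\}$ we have:

$$f_j(\ell,I_t,\cdot)\text{ does not depend on }I_t[\ell',j]\text{ for any }\ell'\ne\ell.\tag{1}$$

Here the dot stands for all bits outside group $t$.

*Two operators.* For any function $f$ of the bits, define

$$(\Sigma_tf)(\ell_t,I_t,\cdot)=\sum_{\ell\in[L]}f(\ell,I_t,\cdot),\qquad (\Delta_tf)(\ell_t,I_t,\cdot)=\sum_{\ell\ne\ell_t}f(\ell,I_t,\cdot).$$

They have the following properties.

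- **(i)** With $I_t$ held fixed, $\Sigma_tf$ does not depend on $\ell_t$.
- **(ii)** For $j\in\{1,2\}$, the function $\Delta_tf_j$ does not depend on $y_{t,j}$. Indeed, $y_{t,j}=I_t[\ell_t,j]$, and by (1) every summand with $\ell\ne\ell_t$ ignores this entry.

Operators belonging to different groups act on different coordinates. They therefore commute, and each preserves any independence from coordinates outside its own group.

*The expansion.* Since $\Sigma_t-\Delta_t$ is the identity, any two functions $g_1,g_2$ satisfy the pointwise equation

$$g_1g_2=(\Sigma_tg_1)(\Sigma_tg_2)-(\Delta_tg_1)(\Sigma_tg_2)-g_1(\Delta_tg_2).\tag{2}$$

Label the three terms $0,1,2$. Apply (2) to $f_1f_2$ with $t=1$, then to each resulting product with $t=2$, and so on. We obtain

$$f_1f_2=\sum_{\sigma\in\{0,1,2\}^m}\pm f_1^\sigma f_2^\sigma,$$

where $\sigma_t$ records the term chosen for group $t$. Let $P_\sigma$ be the value of the system with factors $f_1^\sigma,f_2^\sigma,f_3,\dots,f_h$. Multiplying by $f_3\cdots f_h$ and summing over $y$ gives $P=\sum_\sigma\pm P_\sigma$. Each entry of $f_j^\sigma$ is a sum of at most $L^m$ entries of $f_j$.

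To obtain the scope of $f_j^\sigma$, add all reserved outer bits to $S_j$, and delete the bits of $y_{t,j}$ for every $t$ with $\sigma_t=j$. These deletions are valid by (ii) and commutativity. No inner bit has to be added, because all reserved inner bits were already in $S_1\cap S_2$. Remove the reserved bits from $Z_1$ and $Z_2$, and leave the other blind sets unchanged.

*Part (a).* Each nonzero $\sigma_t$ lowers the load by $b$.

*Part (b).* Choose a set $F$ of exactly $m/2$ indices with $\sigma_t=0$. For each $t\in F$, replace the bits of group $t$ by the bits of $(\ell_t,I_t)$, and declare all of these outer. Every other bit keeps its status. This adds $bm$ outer bits and removes $bm$ inner bits.

By (i) and commutativity, the product $g=f_1^\sigma f_2^\sigma$ is independent of $(\ell_t)_{t\in F}$ in these coordinates. Take those $\lambda m/2$ bits as its blind set. The factors $f_3,\dots,f_h$, rewritten in the new coordinates, keep their blind sets, since no reserved bit came from $Z_3,\dots,Z_h$. Declare the scope of each factor to be the complement of its blind set.

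Let $P'$ be the value of the system $g,f_3,\dots,f_h$. An assignment $x$ to $X$, together with an assignment to $(y_{t,1},y_{t,2})_{t\in F}$, determines a new outer assignment $x'$. Summing $P'(x')$ over the $2^{bm}$ choices of these symbols gives $P_\sigma(x)$. ∎

### 3.3 Recursion

**Proof of Theorem 3.1.** We use induction on $h$. For $h=1$, take $c=2$ and tabulate $P$ over $S_1\cap X$. This costs $O^*(2^{|X|-2d+d})$, and a query is one lookup.

*Parameters.* Let $h\ge2$ and $\theta=\eta/3$. Let $c'\ge2$ be the constant for $h-1$ factors and exponent $\theta/3$. Define the constants

$$b=\lceil4h/\theta\rceil,\qquad\lambda=\lceil24c'bh^2/\theta\rceil,\qquad L=2^\lambda,\qquad c=2h(L+\lambda)+\lambda+3c'.$$

If $d<8bh^2/\theta$, then $d$ is bounded by a constant and we answer queries directly. Otherwise let $m$ be the largest even integer with $2bm\le\theta d/h^2$. Then $m\ge\theta d/(4bh^2)$, and hence

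$$\lambda m/2\ge3c'd.\tag{3}$$

*The tree.* We build a tree of systems with the input at its root. To process a node, first eliminate every inner bit that lies in at most one scope. If the bit lies in one scope, sum that factor over it. If it lies in none, double $f_1$. This preserves the value and does not increase the load.

If at most $\theta d$ inner bits remain, the node is a *direct leaf*. Otherwise, since every remaining inner bit lies in at least two scopes, some two scopes share more than $\theta d/h^2\ge2bm$ inner bits. Apply Lemma 3.2 to these two factors. Children in case (a) are processed recursively. Children in case (b) become *merged leaves*.

*Size of the tree.* The initial load is at most $hd$. A node that is split has load at least $4bm$, and every recursive step lowers the load by at least $bm/2$. Thus a root-to-leaf path contains at most $T=2hd/(bm)$ splits. The number of leaves is at most

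$$3^{mT}\le2^{4hd/b}\le2^{\theta d},$$

and the number of nodes is at most twice this.

Along a path, each blind set loses at most $Tm(Lb+\lambda)\le2h(L+\lambda)d$ bits. So there are always enough bits to apply Lemma 3.2. Moreover, in every $h$-factor system of the tree, each blind set has at least $(\lambda+3c')d$ bits.

*Preprocessing.* A table in such a system has at most $2^{|X|+d-(\lambda+3c')d}$ entries. Each entry costs $O^*(L^m)\le O^*(2^{\lambda d})$ to compute. As $c'\ge2$, building and simplifying the tables of one node takes $O^*(2^{|X|-5d})$ time.

At a merged leaf, build the $(h-1)$-factor system from Lemma 3.2(b). By (3), all its blind sets have at least $3c'd$ bits, so its tables also cost $O^*(2^{|X|-5d})$. It satisfies the inductive hypothesis with $3d$ in place of $d$. We therefore preprocess it in time

$$O^*(2^{|X|+bm-3d})\le O^*(2^{|X|-2d}),$$

after which each of its values costs $O^*(2^{\theta d})$. Summing over the $O(2^{\theta d})$ nodes gives total preprocessing time $O^*(2^{|X|-d})$.

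*Queries.* The value $P(x)$ is a signed sum of the values at the leaves. A direct leaf costs $O^*(2^{\theta d})$ by enumeration. A merged leaf needs $2^{bm}\le2^{\theta d}$ queries, each costing $O^*(2^{\theta d})$. The total is $O^*(2^{3\theta d})=O^*(2^{\eta d})$.

Both $T$ and the depth of the induction are bounded by constants. Hence, if the input entries have $\beta$ bits, all numbers computed have $O(\beta+d)$ bits. ∎

We can now return to arrays.

**Proof of Theorem 1.5.** Pad $N$ and $D$ to powers of two, filling with zeros, and let $d=\lceil\log_2D\rceil\le2\log_2D$. Take the bits of $x$ as outer bits, the bits of $y$ as inner bits, and the bits of $x_j$ as $Z_j$. Theorem 3.1 applies as soon as $N\ge D^{2c}$, where $c$ is its constant. ∎

## 4 Beating Brute Force for Min-Plus Products

Let $h\ge2$, and let $A_1,\dots,A_h$ be indexed by $[n]^{h-1}\times[n]$. Write

$$W(x,y)=\sum_{j=1}^hA_j(x_{-j},y).$$

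We first test for prescribed sums, using the hashing strategy of [AV26]. We then pass from exact sums to minima by the standard scaling argument.

**Lemma 4.1.** *There is an $\varepsilon_h\in(0,1)$ such that the following takes $\tilde O(n^{h+1-\varepsilon_h})$ time. Given arrays $A_j$ and targets $\tau(x)$, all integers of absolute value $n^{O(1)}$, find for every $x\in[n]^h$ some $y$ with $W(x,y)=\tau(x)$, or report that none exists.*

**Proof.** Let $c$ be the constant of Theorem 1.5 for $\eta=1/(6h+8)$. Put

$$B=\lfloor n^{1/(c(3h+4))}\rfloor,\qquad D=B^{3h+4}.$$

Then $D^c\le n$ and $D^\eta=\sqrt B$. We may assume that $n$, and hence $B$, exceeds any given constant.

*Counting modulo a prime.* For a prime $p\le B^3$ and a set $J\subseteq[n]$ with $|J|\le B^4$, let

$$C_{p,J}(x)=|\{y\in J: W(x,y)\equiv\tau(x)\pmod p\}|.$$

We claim that all $n^h$ of these counts can be computed in $\tilde O(n^h\sqrt B)$ time.

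For each residue $\rho$, form an $h$-wise product whose inner index ranges over the tuples $(y,a_1,\dots,a_h)\in J\times\mathbb Z_p^h$ with $\sum_ja_j\equiv\rho$. There are at most $D$ such tuples. The $j$-th array is the indicator of $A_j(x_{-j},y)\equiv a_j\pmod p$. For $\rho\equiv\tau(x)$, the entry of this product at $x$ is exactly $C_{p,J}(x)$.

Writing the arrays takes $\tilde O(n^{h-1}D)\le\tilde O(n^h/D)$ time for each residue. Since $p\le D$, building all $p$ data structures takes $\tilde O(n^h)$ time. One query for each $x$ proves the claim.

*Choosing the prime.* Consider the first $B^2$ primes, all of which are at most $B^3$. For each of them, count all pairs $(x,y)$ with $W(x,y)\equiv\tau(x)\pmod p$, using blocks $J$ of size $B^4$. The total time is

$$\tilde O\big(B^2\cdot(n/B^4)\cdot n^h\sqrt B\big)=\tilde O(n^{h+1}/B^{3/2}).$$

Call a counted pair *false* if $W(x,y)\ne\tau(x)$. The number of true pairs is the same for every prime, so the prime with the smallest count has the fewest false pairs. A nonzero difference $W(x,y)-\tau(x)$ has $O(\log n)$ prime divisors. By averaging, this prime has $\tilde O(n^{h+1}/B^2)$ false pairs. Fix it.

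*Searching.* Partition $[n]$ into blocks $J$ of size at most $B$, using $\lceil n/B\rceil$ blocks. Computing all their counts takes $\tilde O(n^{h+1}/\sqrt B)$ time. Scan $J$ for a given $x$ whenever $C_{p,J}(x)>0$ and no solution for $x$ has been found yet.

A solution always makes its block's count positive, so the answers are correct. Each scan either solves $x$ or encounters a false pair that no other scan encounters. The scans therefore cost $\tilde O(Bn^h+n^{h+1}/B)$.

The total time is $\tilde O(n^{h+1}/\sqrt B)$, so we may take $\varepsilon_h=1/(2c(3h+4))$. ∎

**Theorem 4.2.** *If the entries of the $A_j$ are $\infty$ or integers of absolute value $n^{O(1)}$, then all values $M(x)=\min_yW(x,y)$ can be computed in $\tilde O(n^{h+1-\varepsilon_h})$ time.*

**Proof.** Shift the finite entries into a range $[0,U]$ and replace $\infty$ by $hU+1$. A result above $hU$ then represents $\infty$. Define

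$$M_i(x)=\min_y\sum_{j=1}^h\lfloor A_j(x_{-j},y)/2^i\rfloor.$$

This is zero once $2^i>hU+1$, and $M_0$ is the desired array. For every nonnegative integer $a$, the difference $\lfloor a/2^i\rfloor-2\lfloor a/2^{i+1}\rfloor$ is $0$ or $1$. Hence

$$2M_{i+1}(x)\le M_i(x)\le2M_{i+1}(x)+h.$$

Given $M_{i+1}$, call Lemma 4.1 on the scaled arrays with the targets $2M_{i+1}(x)+e$, for $e=0,\dots,h$. The smallest target attained is $M_i(x)$. There are $O(\log n)$ calls in total. ∎

## 5 Faster Algorithms for Min-Weight Hypercycle

### 5.1 Algorithm for Short Hypercycles

We first describe when a pattern reduces to an $h$-wise product.

**Lemma 5.1.** *Suppose a pattern instance has $r\ge3$ disjoint sets of $a\ge1$ variables each, and every scope avoids at least one of these sets. Then a minimum-weight assignment, or a zero-weight assignment if one exists, can be found in $\tilde O(n^{k-a\varepsilon_{r-1}})$ time. If $r=3$, the unweighted version takes $n^{k-3a/4+o(1)}$ time.*

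**Proof.** Enumerate the $n^{k-ra}$ assignments to the variables outside the sets. Treat each set as one variable with domain size $N=n^a$, and call these variables $x_1,\dots,x_{r-1},y$.

Assign each table to a set that it avoids, and add the tables assigned to the same set. In $O(N^{r-1})$ time we obtain arrays $A_j(x_{-j},y)$ for $j<r$, and an array $A_r(x)$.

The minimum weight is $\min_x(A_r(x)+M(x))$. Theorem 4.2 computes it in $\tilde O(N^{r-\varepsilon_{r-1}})$ time, and a scan recovers $y$. For zero weight, replace $\infty$ by a sufficiently large positive integer and apply Lemma 4.1 with $\tau=-A_r$.

In the unweighted version, multiply the tables instead of adding them. For $r=3$ this leaves a triangle-counting problem, which takes $N^{9/4+o(1)}$ time. ∎

**Proof of Theorem 1.2.** Choose $h+1$ disjoint sets of $\lfloor k/(h+1)\rfloor$ variables. A scope of size $h$ avoids one of them, so Lemma 5.1 applies. ∎

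For hypercycles, we use evenly spaced intervals.

**Lemma 5.2.** *Let $3\le r\le k$, and suppose that*

$$a=\min\{\lfloor k/r\rfloor,\ k-u+1-\lceil k/r\rceil\}\ge1.$$

*Then there are $r$ disjoint cyclic intervals of $a$ positions such that every window avoids one of them.*

**Proof.** Start the intervals at the positions $\lfloor ik/r\rfloor$ for $0\le i<r$. Cyclically consecutive starts are $\lfloor k/r\rfloor$ or $\lceil k/r\rceil$ apart, so the intervals are disjoint.

The complement of a window consists of $k-u$ consecutive positions. One of the intervals starts within its first $\lceil k/r\rceil$ positions. That interval ends within its first $\lceil k/r\rceil+a-1\le k-u$ positions. ∎

### 5.2 Algorithm for Long Hypercycles

For long cycles we use the dynamic program of [FLR25], written as a sequence of rectangular products.

**Lemma 5.3.** *Let $w=u-1$ and $k\ge2u-1$. A hypercycle pattern instance reduces to $O(n^{w-1})$ products of an $n^w\times n$ matrix with an $n\times n$ matrix, plus $O(n^{2w})$ further work. The products are min-plus in the weighted case and ordinary in the unweighted case.*

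**Proof.** We write sums and products in the relevant semiring. Let $E_j$ be the table of the window starting at position $j$, and let $s=(v_1,\dots,v_w)$. For $2w\le i\le k$, define

$$T_i(s;v_{i-w+1},\dots,v_i)=\sum_{v_{w+1},\dots,v_{i-w}}\ \prod_{j=1}^{i-w}E_j(v_j,\dots,v_{j+w}).$$

The table $T_{2w}$ involves no summation and takes $O(n^{2w})$ time. The later tables satisfy

$$T_{i+1}(s;v_{i-w+2},\dots,v_{i+1})=\sum_{v_{i-w+1}}T_i(s;v_{i-w+1},\dots,v_i)\,E_{i-w+1}(v_{i-w+1},\dots,v_{i+1}).$$

For each of the $n^{w-1}$ choices of $(v_{i-w+2},\dots,v_i)$, this is a matrix product of the stated shape.

The remaining $w$ windows involve only the first $w$ and last $w$ positions. We multiply them into $T_k$ and sum its entries in $O(n^{2w})$ time. In the weighted case, tracing back through the tables recovers an optimal assignment. ∎

### 5.3 Putting the Algorithms Together

**Proof of Theorem 1.1.** For any $k>u$, Lemma 5.2 with $r=k$ gives $a=1$. Lemma 5.1 then gives time $\tilde O(n^{k-\varepsilon_{k-1}})$.

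For $k\ge2u-1$, cut each product in Lemma 5.3 into $n^{w-1}$ square products. Theorem 4.2 with $h=2$ gives total time

$$\tilde O(n^{2w-2}\cdot n^{3-\varepsilon_2})=\tilde O(n^{2u-1-\varepsilon_2}).$$

This proves the first statement.

Now suppose $k\ge(1+\delta)u$, and let $r=\lceil2+2/\delta\rceil\ge3$. Then $k-u\ge\delta k/(1+\delta)\ge2k/r$. If $k\ge r$, Lemma 5.2 gives $a=\lfloor k/r\rfloor\ge k/(2r)$, and Lemma 5.1 saves at least $k\varepsilon_{r-1}/(2r)$ in the exponent. If $k<r$, the first paragraph saves $\varepsilon_{k-1}\ge k\varepsilon_{k-1}/r$. So we may take $\varepsilon'=\frac1{2r}\min_{2\le h<r}\varepsilon_h$. ∎

## 6 Bounds for Longer Unweighted Hypercycles

### 6.1 Faster Algorithms

**Proof of Theorem 1.3.** For part 1, let $a=\lfloor2k/3\rfloor-u+1$, which equals $k-u+1-\lceil k/3\rceil$. Since $k\ge3u/2$, we have $a\ge1$. Also

$$\lfloor2k/3\rfloor-\lfloor k/3\rfloor\le\lceil k/3\rceil\le u-1,$$

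so $a\le\lfloor k/3\rfloor$. Apply Lemmas 5.2 and 5.1 with $r=3$.

For part 2, use the rectangular bound of Section 2 in Lemma 5.3. The exponent is $(w-1)+(w+1+\frac1{4w})=2u-2+\frac1{4(u-1)}$. ∎

### 6.2 Long Hypercycles Simulate Sparse Graphs

A hyperpath remembers its last $u-1$ nodes. We use this memory to store a position in an arbitrary sparse graph.

**Lemma 6.1.** *Let $u\ge3$, $w=u-1$, $\ell\ge3$, and $k\ge3w^2(\ell+1)$, with $u\nmid k$. Let $G$ be an $m$-edge directed graph with $\ell$ layers, whose edges go from each layer to the next one cyclically. In $\tilde O(m^{u/w})$ time we can build a $u$-uniform hypergraph on $O(m^{1/w})$ nodes that has a $k$-hypercycle if and only if $G$ has an $\ell$-cycle.*

**Proof.** Let $n$ be the least power of two with $n^w\ge2m$. A *state* is an element of $[n]^w$. A *move* is a relation on states that may change only one specified coordinate. It contains at most $n^u$ pairs.

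*Permutations.* Every permutation of the states is a composition of $2w-1$ moves that are themselves permutations [Ben65]. To see this, join the last $w-1$ coordinates of each state to those of its image. This gives an $n$-regular bipartite multigraph. Properly color its edges with $n$ colors, which takes near-linear time by repeated splitting along Euler tours.

Set the first coordinate of each state to its color. Then route the other coordinates recursively, for all colors in parallel. Finally, set the first coordinate to its destination value.

*Encoding $G$.* Delete isolated nodes. Within each layer, give every node $v$ an interval $B_v$ of states in lexicographic order. Its size is the least power of two that is at least the total degree of $v$. The sizes in a layer sum to at most $2m$.

Placed in decreasing order of size, the intervals are disjoint, and each is aligned to its size. Since $n$ is a power of two, each $B_v$ is a product set. The relation "both states lie in the same $B_v$" is therefore a composition of $w$ moves: change each coordinate in turn while staying in the interval.

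Give each edge its own state in the interval of its tail and its own state in the interval of its head. The edges leaving a layer now define a partial injection on states. Extend it to a permutation, route that permutation, and restrict its first move to the original domain.

Doing both steps for every layer uses $\ell(3w-1)$ moves. Their composition relates some state to itself exactly when $G$ has an $\ell$-cycle.

*From moves to hyperedges.* A *shift* is a relation consisting of pairs of the form $((a_1,\dots,a_w),(a_2,\dots,a_{w+1}))$. The cyclic rotation $R$ of the coordinates is a shift. A move on coordinate $j$ is a composition of $w$ shifts: rotate $j-1$ times, drop the first coordinate and append its new value, and rotate $w-j$ more times.

Let $e=k\bmod w$. Append $2w-1$ moves implementing $R^{-e}$, and then identity moves until there are $\lfloor k/w\rfloor$ moves. The lower bound on $k$ makes this possible. Expand all moves into shifts and append $e$ rotations. We now have exactly $k$ shifts, with the same composition as before.

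Create parts $V_i$ for $i\in\mathbb Z_k$, each a copy of $[n]$. For every pair in the $i$-th shift, add the hyperedge with nodes $a_j\in V_{i+j-1}$ for $1\le j\le w+1$. The composition relates some state to itself exactly when we can choose one node from each part so that all $k$ windows are hyperedges.

*No other hypercycles arise.* This step is as in [FLR25]. Suppose a $k$-hypercycle misses a part. Cut the circle there, and color the remaining parts consecutively modulo $u$. Every hyperedge of the cycle is rainbow, so the colors along the cycle have period $\gcd(u,k)$. Since $u$ consecutive colors are distinct, $u\mid k$, a contradiction.

Thus a $k$-hypercycle has exactly one node in each part. Its $k$ distinct hyperedges then occupy all $k$ windows. ∎

**Proof of Theorem 1.4.** Choose $\ell\ge3$ from the hypothesis for the saving $\frac12\min\{\varepsilon/w,\frac12\}$. Color-coding reduces directed $\ell$-cycle to $O(\log m)$ layered instances. Let $k\ge3w^2(\ell+1)$ with $u\nmid k$. By Lemma 6.1, an $O(n^{2w-\varepsilon})$-time hypercycle algorithm would solve these instances in $\tilde O(m^{2-\varepsilon/w}+m^{3/2})$ time, contradicting the choice of $\ell$. ∎

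## 7 Applications to Database Problems

**Proof of Theorem 1.6.** Store each relation as a table, with $\infty$ for absent rows. Since the treewidth is at most $t$, the variables can be eliminated in an order in which each has at most $t$ neighbors at its turn. Here eliminating a variable makes its neighbors pairwise adjacent.

We maintain that every scope is a clique of size at most $t$ in the current graph. To eliminate a variable $y$ with neighbor set $U$, replace the tables containing $y$ by one table on $U$. Its entries are the minima over $y$ of their sum. This preserves both the optimum and the invariant.

If $|U|<t$, the new table takes $O(n^t)$ time directly. Otherwise write $U=\{x_1,\dots,x_t\}$. A scope containing $y$ has size at most $t$, so it omits some $x_j$. Assign each such table to one omitted variable, and add the tables assigned to $x_j$ to form $A_j(x_{-j},y)$. Theorem 4.2 computes the new table in $\tilde O(n^{t+1-\varepsilon_t})$ time.

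There are constantly many eliminations. Tracing them backwards recovers an optimal assignment. ∎

## 8 Conclusion and Open Problems

The exponent $\min(k,2u-1)$ for minimum-weight hypercycle is not optimal for any $k>u\ge2$. Several questions remain.

1. Can $\varepsilon_h$ be made substantial? In Lemma 3.2, the merged factor's blind set is only logarithmic in the size of each group. This causes the tower in our bound.
2. Can brute force be beaten for real weights when $k<3u/2$? Our hashing and scaling both require integers.
3. What is the exponent for long weighted hypercycles? Theorems 1.1 and 1.4 leave a conditional gap between $2u-2$ and $2u-1-\varepsilon_2$.
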